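\documentclass[10pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Nested extreme-value copulas]{Nested extreme-value copulas: criteria, constructions, and obstructions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Substituting extreme-value copulas into one another does not usually produce a copula. Hofert, Huser and Prasad asked whether there are nested families besides the Gumbel one, or a general way to construct them. We give a necessary and sufficient condition for nesting, in every dimension and without smoothness assumptions. It identifies the copulas that can be placed inside a nontrivial nesting, and it leads to a nonparametric construction on arbitrary trees. For logistic inner components, and for arbitrary bivariate ones, we describe all admissible outer components. A H\"usler--Reiss copula can be an inner component if and only if its precision matrix is a graph Laplacian.
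\end{abstract}

\maketitle

\section{Introduction}

A natural way to model variables that come in groups is to choose a copula $C_j$ for each group and to join the groups by a further copula $C_0$, which gives
\begin{equation}\label{eq:C}
 C_0\{C_1(u_1),\ldots,C_k(u_k)\}.
\end{equation}
The dependence within each group and the dependence between groups can then be read off separately. The difficulty is that \eqref{eq:C} need not be a distribution function. For Archimedean copulas, sufficient conditions are available \citep{mcneil2008}.

For extreme-value copulas, much less is known. The standard example is the nested Gumbel, or nested logistic, model \citep{mcfadden1978,tawn1990}. It is valid when the inner parameters are at least as large as the outer one, and \citet{ressel2022} showed that this restriction is necessary. Further examples with a logistic outer component follow from the fact that generating functions may be added and raised to powers \citep{daly2006}. In their work on hierarchical Archimax copulas, \citet{hofert2018} left open whether there are nested extreme-value families other than the Gumbel family, or a general construction of them.

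We answer this question and determine when \eqref{eq:C} is an extreme-value copula. A max-stable vector is the componentwise maximum of the points of a Poisson process. It turns out that an inner copula matters only through the conditional laws of the number of points that contribute to this maximum. These laws define a compact set of polynomials. Nesting is possible exactly when the corresponding differential operators preserve the validity of the outer component.

Two earlier lines of work are close to ours. The partition of the coordinates by contributing points appears in the likelihood of \citet{stephenson2005}, and was studied by \citet{dombry2013} and \citet{dombry2018}. The beta variables in our construction are those of the Williamson transform, used for Archimedean copulas by \citet{mcneil2009} and for Archimax copulas by \citet{charpentier2014}.

Section~\ref{sec:basics} collects definitions. The polynomials are introduced in Section~\ref{sec:part} and the criterion is stated in Section~\ref{sec:crit}. We then describe the possible inner components (Section~\ref{sec:inner}) and outer components (Section~\ref{sec:outer}), and treat the H\"usler--Reiss family (Section~\ref{sec:HR}). The proofs are in Appendix~\ref{app}.

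\subsection*{Notation}
Powers, products and inequalities of vectors act coordinate by coordinate, as do the maximum $\vee$ and the minimum $\wedge$. The unit vectors are $e_i$, their sum is $\one$, and $[m]=\{1,\ldots,m\}$. For $B\subset[m]$, we put $\partial_B=\prod_{i\in B}\partial/\partial x_i$. The Euler operators are $D=s\,\dd/\dd s$ and $D_j=s_j\,\partial/\partial s_j$. Derivatives of nonsmooth functions are taken in the sense of distributions on the open orthant. Homogeneous means homogeneous of degree one, unless another degree is given.

\section{Basics}\label{sec:basics}

An $m$-variate extreme-value copula has the form $\exp\{-\ell(-\log u)\}$, where $\ell$ is a stable tail dependence function (stdf). This means that
\begin{equation}\label{eq:V}
 \ell(x)=\E\max_{i\in[m]}x_iV_i,\qquad x\in[0,\infty)^m,
\end{equation}
for a random vector $V\ge0$ with $\E V_i=1$, called a generator \citep{falk2010}. If the means $\E V_i=\ell(e_i)$ are only required to be finite, we call $\ell$ a \emph{scaled stdf}. In that case
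\begin{equation}\label{eq:lip}
 |\ell(x)-\ell(y)|\le\sum_i\ell(e_i)\,|x_i-y_i|.
\end{equation}

A continuous function $f$ on the open or closed orthant is \emph{alternating} if $(-1)^{|B|-1}\partial_Bf\ge0$ for all nonempty $B$. Equivalently, its mixed finite differences have these signs. The property is therefore preserved by pointwise limits and by the substitutions $x_i\mapsto x_i^{p_i}$ with $p_i>0$.

We use the following theorem of \citet{ressel2013}: a continuous homogeneous function $\ell$ on $[0,\infty)^m$ with $\ell(e_i)=1$ for all $i$ is a stdf if and only if it is alternating. Without the normalization, the same conditions characterize scaled stdfs. Indeed, they imply $0\le\ell(x+he_i)-\ell(x)\le h\ell(e_i)$, so that coordinates with $\ell(e_i)=0$ can be dropped and the others rescaled. By \eqref{eq:lip}, the scaled stdfs with $\ell(e_i)\le c$ for all $i$ form a compact set for locally uniform convergence.

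For $p>0$, write $\ell^{[p]}(x)=\ell(x^p)^{1/p}$. If $p>1$, this is again a stdf. A generator is $Z/\Gamma(1-1/p)$, where $Z$ has distribution function $\exp\{-\ell(z^{-p})\}$. When $\ell(x)=x_1+\cdots+x_m$, we obtain the logistic stdf $\|x\|_p$.

\begin{definition}
The \emph{index} of a stdf $\ell$ is $p^*(\ell)=\sup\{p\ge1:\ell^{[1/p]}\text{ is a stdf}\}$.
\end{definition}

Thus $\ell=M^{[p]}$ for some stdf $M$ if and only if $p\le p^*(\ell)$, for any finite $p\ge1$. In that case $\ell\le\|\cdot\|_p$. The index is therefore infinite only for the comonotone stdf $\max_ix_i$, and $\|\cdot\|_p$ has index $p$ when $m\ge2$.

From now on, $\ell_0$ is a stdf in $k\ge2$ variables, and $\ell_j$ is a stdf in $m_j\ge1$ variables for $j\in[k]$. The function \eqref{eq:C} is an extreme-value copula if and only if
\begin{equation}\label{eq:L}
 L(x_1,\ldots,x_k)=\ell_0\{\ell_1(x_1),\ldots,\ell_k(x_k)\},\qquad x_j\in[0,\infty)^{m_j},
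\end{equation}
is a stdf. We call $\ell_0$ the \emph{outer} component and $\ell_1,\ldots,\ell_k$ the \emph{inner} components. Block $j$ is \emph{isolated} if $\ell_0(s)=s_j+\ell_0(s-s_je_j)$ for all $s$. An isolated block is independent of the others, and its inner component is unrestricted.

\section{Partitions}\label{sec:part}

Let $\ell$ be as in \eqref{eq:V}. Let $\Lambda$ be the image of $\dd r\otimes\Pr$ under $(r,V)\mapsto(r/V_i)_{i\in[m]}$, restricted to $(0,\infty]^m\setminus\{(\infty,\ldots,\infty)\}$. The coordinatewise minimum $X$ of a Poisson process with intensity $\Lambda$ satisfies $\Pr(X>x)=e^{-\ell(x)}$. Almost surely, each coordinate of $X$ is attained by exactly one point. Let $N_B$ be the number of distinct points that attain the coordinates in $B$. Define
\[
 b_r(z)=\prod_{i=1}^{r-1}(1-z/i),\qquad r\ge1,
\]
so that $b_1=1$. On $(0,\infty)^m$ we use the polar coordinates $s=\ell(x)$ and $\theta=x/s$.

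\begin{proposition}\label{prop:chain}
For each nonempty $B\subset[m]$, there are a nonzero $\sigma$-finite measure $\omega_B(\dd\theta)$ and probability vectors $(\pi_{B,r}(\theta))_{r=1}^{|B|}$ with the following property. If $q_{B,\theta}=\sum_r\pi_{B,r}(\theta)\,b_r$, then for every smooth function $\varphi$ on $(0,\infty)$,
\begin{equation}\label{eq:chain}
 (-1)^{|B|-1}\partial_B(\varphi\circ\ell)
 =\{D\,q_{B,\theta}(D)\varphi\}(s)\;s^{m-|B|-1}\,\dd s\,\omega_B(\dd\theta).
\end{equation}
For $B=[m]$, the vector $\pi_B(\theta)$ is the conditional law of $N_B$ given $X/\ell(X)=\theta$. If $\ell$ is $m$ times continuously differentiable on $(0,\infty)^m$, then
\begin{equation}\label{eq:smooth}
 \pi_{B,r}\ \propto\ (r-1)!\,\ell^{-r}\sum_{\{C_1,\ldots,C_r\}}\ \prod_{a=1}^r|\partial_{C_a}\ell|,
\end{equation}
where the sum is over the partitions of $B$ into $r$ nonempty sets.
\end{proposition}

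\begin{definition}
The set $\Q(\ell)$ of \emph{partition polynomials} is the union, over all nonempty $B$, of the $\omega_B$-essential ranges of $\theta\mapsto q_{B,\theta}$.
\end{definition}

This is a compact subset of the convex hull of $b_1,\ldots,b_m$. Taking $|B|=1$ shows that it contains the constant $1$. Note that $q_{B,\theta}(0)=1$ and $q_{B,\theta}(1)=\pi_{B,1}(\theta)$. For $B=[m]$, the latter is the conditional probability that a single point accounts for the whole vector.

\begin{proposition}\label{prop:index}
For $p\ge1$, we have $p\le p^*(\ell)$ if and only if $q(p)\ge0$ for all $q\in\Q(\ell)$.
\end{proposition}

Two cases will be used repeatedly.
\begin{itemize}
\item If $\ell(x)=x_1+\cdots+x_m$, then $N_B=|B|$, so $\Q(\ell)=\{b_1,\ldots,b_m\}$.
\item If $m=2$, all partition polynomials have the form $1-cz$ with $c\ge0$. By Proposition~\ref{prop:index}, the convex hull of $\Q(\ell)$ is the segment from $1$ to $1-z/p^*(\ell)$. If $\ell$ is smooth with positive first derivatives, \eqref{eq:smooth} gives
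\[
 p^*(\ell)=1+\inf\frac{\ell\,|\partial_1\partial_2\ell|}{\partial_1\ell\;\partial_2\ell}.
\]
\end{itemize}

\section{The criterion}\label{sec:crit}

\begin{theorem}\label{thm:main}
The function $L$ in \eqref{eq:L} is a stdf if and only if the distribution
\begin{equation}\label{eq:crit}
 q_1(D_1)\cdots q_k(D_k)\,\ell_0
\end{equation}
is a scaled stdf for all $q_1\in\Q(\ell_1),\ldots,q_k\in\Q(\ell_k)$. Its value at $e_j$ is then $q_j(1)$.

More generally, suppose that $\ell_j=M_j^{[p_j]}$, with $M_j$ a stdf and $p_j\ge1$. Then the same statement holds with $q_j(D_j)$ replaced by $q_j(D_j/p_j)$, where $q_j\in\Q(M_j)$. The value at $e_j$ becomes $q_j(1/p_j)$.
\end{theorem}

\begin{remark}[Scope]
The theorem applies to discrete spectral measures and to those with mass on lower-dimensional faces. Since \eqref{eq:crit} is linear in each $q_j$, only the convex hull of $\Q(\ell_j)$ matters. We do not have a closed form for this hull when $m_j\ge3$, outside special families. The results below do not require one.
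\end{remark}

\section{Inner components}\label{sec:inner}

\begin{theorem}\label{thm:inner}
For a stdf $\ell$ in any dimension, the following are equivalent:
\begin{enumerate}[(a)]
\item there is a stdf of the form \eqref{eq:L} in which $\ell_1=\ell$ and block $1$ is not isolated;
\item $p^*(\ell)>1$, that is, $\ell(x)=M(x^p)^{1/p}$ for some stdf $M$ and some $p>1$;
\item $\min\{q(1):q\in\Q(\ell)\}>0$.
\end{enumerate}
\end{theorem}

So every copula that can be nested has a logistic factor, even if no logistic function appears in the outer component. The index also gives the exact parameter range when the outer component is logistic.

\begin{proposition}\label{prop:logistic}
Let $1<p<\infty$. Then $\{\sum_{j=1}^k\ell_j(x_j)^p\}^{1/p}$ is a stdf if and only if $p\le\min_jp^*(\ell_j)$.
\end{proposition}

The sufficiency is the closure property mentioned in the introduction. For logistic $\ell_j$, the necessity is due to \citet{ressel2022}.

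\begin{remark}[Excluded families]
If $p>1$, then $M^{[p]}$ has a strictly positive generator. On the other hand, $\E[V_j;\,V_i=0]=\lim_{s\to\infty}\{\ell(se_i+e_j)-s\}$ is determined by $\ell$. Hence $p^*(\ell)=1$ whenever $\Pr(V_i=0<V_j)>0$ for some $i$ and $j$. This excludes the extremal-$t$ models, and the asymmetric logistic models with mass on a proper face, from all nontrivial nestings.
\end{remark}

\section{Outer components}\label{sec:outer}

Fix $m_j\ge1$ and $p_j\in(1,\infty)$. With independent standard exponential variables $E_{j,i}$, put
\begin{equation}\label{eq:Y}
 Y_j=\exp\Bigl(\sum_{i=1}^{m_j-1}\frac{E_{j,i}}{i\,p_j}\Bigr),\qquad \hat Y_j=\frac{Y_j}{\E Y_j}.
\end{equation}
If $m_j=1$, then $Y_j=1$. Otherwise $Y_j^{-p_j}$ has the $\mathrm{Beta}(1,m_j-1)$ law, because $\sum_{i<m_j}E_{j,i}/i$ is distributed as the maximum of $m_j-1$ standard exponentials.

\begin{theorem}\label{thm:outer}
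For a $k$-variate stdf $\ell_0$, the following are equivalent:
\begin{enumerate}[(a)]
\item $L$ is a stdf for all $m_j$-variate inner components with $p^*(\ell_j)\ge p_j$;
\item $L$ is a stdf for the inner components $\ell_j=\|\cdot\|_{p_j}$ on $[0,\infty)^{m_j}$;
\item there is a random vector $V\ge0$ with unit means, independent of $(Y_1,\ldots,Y_k)$, such that
\begin{equation}\label{eq:rep}
 \ell_0(s)=\E\max_{j\in[k]}s_jV_j\hat Y_j.
\end{equation}
\end{enumerate}
\end{theorem}

This is the general construction asked for by \citet{hofert2018}. Choose any stdfs $M_1,\ldots,M_k$, any generator $V$ and any exponents $p_j>1$. Take $\ell_j=M_j^{[p_j]}$ and define $\ell_0$ by \eqref{eq:rep}. Then $L$ is a stdf.

For groups of size at most two, there are no other nontrivial examples.

\begin{corollary}\label{cor:pairs}
Suppose that, for every $j$, either $m_j=1$, or $m_j=2$ and $1<p^*(\ell_j)<\infty$. Then $L$ is a stdf if and only if \eqref{eq:rep} holds with $p_j=p^*(\ell_j)$ for the bivariate blocks.
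\end{corollary}

The omitted cases are degenerate. A block of index $1$ must be isolated, by Theorem~\ref{thm:inner}. A block of infinite index has $\Q(\ell_j)=\{1\}$ and behaves like a single variable.

There is also a version that does not depend on the group sizes. Call $E^{-1/p}/\Gamma(1-1/p)$, with $E$ standard exponential, a \emph{normalized Fr\'echet$(p)$} variable.

\begin{corollary}\label{cor:all}
The conditions of Theorem~\ref{thm:outer} hold for all $m_1,\ldots,m_k$ if and only if
\[
 \ell_0(s)=\E\max_{j\in[k]}s_jV_jZ_j,
\]
where $V\ge0$ has unit means, $Z_j$ is normalized Fr\'echet$(p_j)$, and $V,Z_1,\ldots,Z_k$ are independent.
\end{corollary}

\begin{remark}[Generators]
In the setting of Corollary~\ref{cor:all}, let $(Z_{j,i})_i$ be independent max-stable vectors with stdfs $M_j$ and normalized Fr\'echet$(p_j)$ margins, independent of $V$. Then $\max_ix_{j,i}Z_{j,i}$ has the law of $\ell_j(x_j)Z_j$, so $(V_jZ_{j,i})_{j,i}$ generates $L$. Its logarithm can serve as the vector $U$ in the generalized Pareto representation of \citet{rootzen2018}. Products with Fr\'echet noise are a familiar modelling device \citep{fougeres2009,reich2012}. The corollary shows that they are forced if logistic groups of every size are to be allowed.
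\end{remark}

The construction can be iterated. Consider a finite rooted tree whose leaves are the variables. To each internal node $v$, assign a number $p_v\ge1$, strictly increasing away from the root. Also assign an arbitrary generator $(V_w)_w$, indexed by the children $w$ of $v$. Put
\[
 M_v(u)=\E\max_wu_wV_wZ_w,\qquad \ell_v=M_v^{[p_v]}.
\]
Here $Z_w=1$ if $w$ is a leaf, and $Z_w$ is normalized Fr\'echet$(p_w/p_v)$ otherwise. The $Z_w$ are independent of each other and of $(V_w)_w$.

\begin{corollary}\label{cor:tree}
The composition of the functions $\ell_v$ along the tree is a stdf.
\end{corollary}

Finally, the index of a pair limits its dependence with variables in other groups.

\begin{proposition}\label{prop:bound}
Let $L$ be a stdf, and suppose that some bivariate margin of $\ell_1$ has index $p\in(1,\infty)$. Put $c=1-1/p$. Then
\begin{equation}\label{eq:bound}
 \ell_0(s,t,0,\ldots,0)\ \ge\
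 \begin{cases}
 t+(cs)^pt^{1-p}/(p-1)&\text{if }cs\le t,\\
 s&\text{if }cs>t,
 \end{cases}
\end{equation}
for $s,t>0$. When $k=2$, $m_1=2$ and $m_2=1$, the right-hand side is itself an admissible outer component.
\end{proposition}

\begin{remark}[An example]
With $p=2$ and $\ell_1=\|\cdot\|_2$, we obtain the nested stdf
\[
 L(x,y)=\begin{cases} y+\|x\|_2^2/(4y)&\text{if }\|x\|_2<2y,\\ \|x\|_2&\text{otherwise,}\end{cases}
 \qquad x\in[0,\infty)^2,\ y\ge0.
\]
The extremal coefficient is $\sqrt2$ within the pair and $5/4$ between the groups. Dependence between groups can thus be stronger than dependence within them, which never happens in the nested logistic model.
\end{remark}

\section{H\"usler--Reiss models}\label{sec:HR}

A H\"usler--Reiss stdf has generator $V_i=\exp(W_i-\operatorname{Var}W_i/2)$, where $W$ is centred Gaussian and $(W_i-W_1)_{i\ge2}$ is nonsingular. In the coordinates $u=-\log t$, the measure $\Lambda(\dd t)$ has a density
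\begin{equation}\label{eq:h}
 h(u)=c_0\exp(-\tfrac12u^\top Ku-\beta^\top u),\qquad \beta^\top\one=1.
\end{equation}
The precision matrix $K$ is positive semidefinite, with kernel spanned by $\one$ \citep{hentschel2025}.

\begin{theorem}\label{thm:HR}
\begin{enumerate}[(i)]
\item A H\"usler--Reiss stdf in $m\ge2$ variables satisfies the conditions of Theorem~\ref{thm:inner} if and only if $K_{ij}\le0$ for all $i\ne j$.
\item If $\ell_0$ is H\"usler--Reiss, then $L$ is a stdf if and only if all inner components are comonotone.
\end{enumerate}
\end{theorem}

The condition in (i) says that $K$ is a graph Laplacian. It is the extremal total positivity of \citet{rottger2023}, and it always holds when $m=2$. By Proposition~\ref{prop:logistic}, such H\"usler--Reiss groups can be joined by a Gumbel copula with any parameter up to the smallest of their indices.

\appendix
\section{Proofs}\label{app}

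\subsection*{Proofs for Section~\ref{sec:part}}

\begin{proof}[Proof of Proposition~\ref{prop:chain}]
Fix $B$ and $y\in(0,\infty)^{B^c}$. Consider the $r$-tuples of points $(t^1,\ldots,t^r)$ such that
\begin{itemize}
\item the minima $\min_at^a_i$, for $i\in B$, are finite;
\item each of the $r$ points attains at least one of these minima;
\item $t^a_{B^c}>y$ for every $a$.
\end{itemize}
Restrict $\Lambda^r/r!$ to these tuples, and let $\mu_r(\dd x_B;y)$ be its image under the map to $(\min_at^a_i)_{i\in B}$.

Now run the Poisson process with intensity $\lambda\Lambda$, where $\lambda>0$. Such a tuple consists of the minimizers, and $X_{B^c}>y$, exactly when every other point exceeds $(x_B,y)$. The multivariate Mecke formula \citep[Chapter~4]{last2017} gives
\[
 \Pr(X_B\in\dd x_B,\ X_{B^c}>y,\ N_B=r)=\lambda^re^{-\lambda\ell(x_B,y)}\mu_r(\dd x_B;y).
\]
In particular, $\mu_r(\dd x)=\mu_r(\dd x_B;x_{B^c})\,\dd x_{B^c}$ is a Radon measure on $(0,\infty)^m$, and these measures do not all vanish. Summing over $r$, we find that
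\begin{equation}\label{eq:mu}
 (-1)^{|B|}\partial_B(\varphi\circ\ell)=\sum_{r=1}^{|B|}(-1)^r\varphi^{(r)}(\ell)\,\mu_r
\end{equation}
for $\varphi(s)=e^{-\lambda s}$. These functions span a dense subspace of $C^m[a,b]$ for all $0<a<b$. Hence \eqref{eq:mu} holds for every smooth $\varphi$.

Since $\Lambda(cA)=c\Lambda(A)$, the measure $\mu_r$ is homogeneous of degree $r+m-|B|$. The measures $(r-1)!\,\ell^{-r}\mu_r$ therefore all have degree $m-|B|$. In polar coordinates they factorize as
\[
 (r-1)!\,\ell^{-r}\mu_r=s^{m-|B|-1}\,\dd s\;\omega_{B,r}(\dd\theta).
\]
Put $\omega_B=\sum_r\omega_{B,r}$ and $\pi_{B,r}=\dd\omega_{B,r}/\dd\omega_B$. Then \eqref{eq:chain} follows from \eqref{eq:mu} and the identity
\[
 (-s)^r\varphi^{(r)}=(-1)^rD(D-1)\cdots(D-r+1)\varphi=-(r-1)!\,D\,b_r(D)\varphi.
\]

For $B=[m]$ and $\lambda=1$, integrating over $s$ gives
\[
 \Pr\{X/\ell(X)\in\dd\theta,\ N_B=r\}=\omega_{B,r}(\dd\theta).
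\]
For \eqref{eq:smooth}, compare \eqref{eq:mu} with the Fa\`a di Bruno formula, using that $\partial_C\ell$ has sign $(-1)^{|C|-1}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:index}]
The function $\ell^{[1/p]}$ is continuous, homogeneous and normalized. It is therefore a stdf if and only if $\ell^p$ is alternating. Apply \eqref{eq:chain} to $\varphi(s)=s^p$, for which $Dq(D)\varphi=p\,q(p)s^p$.
\end{proof}

\subsection*{Proofs for Section~\ref{sec:crit}}

\begin{lemma}\label{lem:smooth}
Let $G$ be smooth on $(0,\infty)^k$ and let $M_1,\ldots,M_k$ be stdfs. Then $F=G\{M_1(x_1),\ldots,M_k(x_k)\}$ is alternating if and only if $q_1(D_1)\cdots q_k(D_k)G$ is alternating for all $q_j\in\Q(M_j)$.
\end{lemma}

\begin{proof}
For disjoint $J,I\subset[k]$ with $J\ne\varnothing$, put
\[
 H_{J,I}=(-1)^{|J|-1}\prod_{j\in J}D_jq_j(D_j)\prod_{i\in I}q_i(D_i)\,G.
\]

\emph{Step 1: $F$ is alternating if and only if $H_{J,\varnothing}\ge0$ for all $J$ and all $q_j\in\Q(M_j)$.}
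Let $B$ be a set of coordinates that meets exactly the blocks in $J$, in the sets $B_j$. Use polar coordinates $(s_j,\theta_j)$ in every block. We claim that $(-1)^{|B|-1}\partial_BF$ has density $H_{J,\varnothing}(s)$, computed with $q_j=q_{B_j,\theta_j}$, with respect to
\[
 \bigotimes_{j\in J}s_j^{m_j-|B_j|-1}\,\dd s_j\,\omega_{B_j}(\dd\theta_j)\ \otimes\ \bigotimes_{j\notin J}\dd x_j .
\]
If $G$ is a product of functions of one variable, this is the tensor product of the identities \eqref{eq:chain}. Sums of such products are dense in $C^n$ on compact boxes, for every $n$, so the claim holds for all $G$.

The displayed measure is the product of an angular measure and a radial measure equivalent to Lebesgue measure on $(0,\infty)^k$. The density is continuous in $s$ and in the polynomials $q_j$. It is therefore nonnegative almost everywhere if and only if it is nonnegative for every $s$ and every choice of $q_j$ in the essential ranges. Taking all $B$ completes the step.

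\emph{Step 2: sufficiency.}
The condition in the lemma says that $H_{J,J^c}\ge0$ for all $J$ and all $q_j$. Choosing $q_i=1$ for $i\notin J$ gives $H_{J,\varnothing}\ge0$.

\emph{Step 3: necessity.}
Assume that every $H_{J,\varnothing}$ is nonnegative. We show by induction on $|I|$ that every $H_{J,I}$ is nonnegative. Let $i\notin J\cup I$, and regard $H=H_{J,I}\ge0$ as a function of $t=\log s_i$ alone.

The induction hypothesis for $(J\cup\{i\},I)$, used once with the polynomial $1$ and once with $q_i$, shows that both $H$ and $\tilde H=q_i(\dd/\dd t)H$ are nonincreasing. Let $H_\infty\ge0$ be the limit of $H$ as $t\to\infty$. For a smooth probability density $\chi$ with compact support,
\[
 \int\tilde H(t+T)\chi(t)\,\dd t=\int H(t+T)\,\{q_i(-\dd/\dd t)\chi\}(t)\,\dd t\ \longrightarrow\ q_i(0)H_\infty=H_\infty
\]
as $T\to\infty$. So $\tilde H$ decreases to $H_\infty$, and $H_{J,I\cup\{i\}}=\tilde H\ge0$.
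\end{proof}

For a continuous function $f$ on $[0,\infty)^k$ and $0<\eps<1$, let $f^\eps(s)=\E f(s_1\zeta_1,\ldots,s_k\zeta_k)$. Here the $\zeta_j$ are independent, with mean one and a smooth density supported in $[1-\eps,1+\eps]$. The function $f^\eps$ is smooth on the open orthant, and it tends to $f$ locally uniformly as $\eps\to0$. The averaging commutes with each $D_j$. Moreover, for every polynomial $P$,
\begin{equation}\label{eq:kernel}
 P(D_1,\ldots,D_k)f^\eps(s)=\int f(s\zeta)\,\kappa(\zeta)\,\dd\zeta,
\end{equation}
where $\kappa$ is a smooth signed kernel with compact support that does not depend on $f$. Taking $f(s)=s_j$ shows that $\int\zeta_j\kappa(\zeta)\,\dd\zeta=P(e_j)$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We prove the general statement, which contains the first as the case $p_j=1$. Let $L_\eps$ be \eqref{eq:L} with $\ell_0$ replaced by $\ell_0^\eps$. By homogeneity of the inner components,
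\[
 L_\eps(x_1,\ldots,x_k)=\E L(\zeta_1x_1,\ldots,\zeta_kx_k).
\]
Hence $L$ is a stdf if and only if every $L_\eps$ is a stdf, that is, if and only if every $L_\eps$ is alternating.

Substitute $x_j^{1/p_j}$ for $x_j$ and apply Lemma~\ref{lem:smooth} to $G(u)=\ell_0^\eps(u_1^{1/p_1},\ldots,u_k^{1/p_k})$. It follows that $L_\eps$ is alternating if and only if
\[
 g_\eps=\prod_{j=1}^kq_j(D_j/p_j)\,\ell_0^\eps
\]
is alternating for all $q_j\in\Q(M_j)$. By \eqref{eq:kernel}, the function $g_\eps$ is homogeneous and extends continuously to the closed orthant, with $g_\eps(e_j)=q_j(1/p_j)$. So it is alternating if and only if it is a scaled stdf.

Let $g$ be the distribution $\prod_jq_j(D_j/p_j)\ell_0$. If $g$ is a scaled stdf, then so is $g_\eps=g^\eps$. Conversely, suppose that all the $g_\eps$ are scaled stdfs. They lie in a compact set and converge to $g$ as distributions. Hence $g$ is a scaled stdf with $g(e_j)=q_j(1/p_j)$.
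\end{proof}

\subsection*{Proofs for Section~\ref{sec:inner}}

\begin{proof}[Proof of Proposition~\ref{prop:logistic}]
If $p\le\min_jp^*(\ell_j)$, then $M=\sum_j\ell_j^{[1/p]}(x_j)$ is a stdf, and the function in question is $M^{[p]}$.

Conversely, keep block $j$ and one coordinate $y$ of another block, and set all other coordinates to zero. The function
\[
 x_j\mapsto p\,y^{p-1}\bigl[\{\ell_j(x_j)^p+y^p\}^{1/p}-y\bigr]
\]
is alternating, and it converges to $\ell_j^p$ as $y\to\infty$. Hence $\ell_j^{[1/p]}$ is a stdf.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inner}]
Suppose that (c) holds. Since $\Q(\ell)$ is compact, there is a $p>1$ with $q(p)>0$ for all $q\in\Q(\ell)$. Proposition~\ref{prop:index} gives (b).

If (b) holds, then $\{\ell(x)^p+y^p\}^{1/p}$ is a stdf for some $p>1$, by Proposition~\ref{prop:logistic}. This gives (a).

Finally, suppose that (c) fails. Every partition polynomial has $q(1)\ge0$, so there is a $q\in\Q(\ell)$ with $q(1)=0$. Let $L$ be a stdf with $\ell_1=\ell$. Apply Theorem~\ref{thm:main} with $q_1=q$ and $q_j=1$ for $j\ge2$. Then $q(D_1)\ell_0$ is a scaled stdf that vanishes at $e_1$. By \eqref{eq:lip}, it does not depend on $s_1$.

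Since also $q(D_1)s_1=0$, the continuous function $f(s)=\ell_0(s)-s_1$ satisfies $D_1q(D_1)f=0$. For fixed $s_2,\ldots,s_k$, the map $t\mapsto f(e^t,s_2,\ldots,s_k)$ therefore solves a nontrivial linear differential equation with constant coefficients. It lies between $0$ and $s_2+\cdots+s_k$, so it is a trigonometric polynomial. It is nonincreasing by \eqref{eq:lip}, so it is constant. Thus block $1$ is isolated, and (a) fails.
\end{proof}

\subsection*{Proofs for Section~\ref{sec:outer}}

For $a>1$ and a scaled stdf $f$, let $R_{j,a}f(s)$ be the expectation of $f$ after $s_j$ has been multiplied by $e^{E/a}$, with $E$ standard exponential. Displaying only the $j$th argument,
\[
 R_{j,a}f(s_j)=a\,s_j^a\int_{s_j}^\infty f(u)\,u^{-a-1}\,\dd u .
\]
These operators commute and map scaled stdfs to scaled stdfs. Differentiation gives
\begin{equation}\label{eq:inv}
 (1-D_j/a)\,R_{j,a}f=f.
\end{equation}
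Let $R=\prod_j\prod_{i<m_j}R_{j,ip_j}$, so that $Rf(s)=\E f(s_1Y_1,\ldots,s_kY_k)$. A stdf $\ell_0$ has the form \eqref{eq:rep} if and only if $\ell_0=Rg$ for a scaled stdf $g$.

\begin{proof}[Proof of Theorem~\ref{thm:outer}]
Clearly (a) implies (b).

Assume (b). Apply Theorem~\ref{thm:main} with $M_j$ equal to the sum of the coordinates and $q_j=b_{m_j}$. It shows that
\[
 g=\prod_{j=1}^k\prod_{i<m_j}\Bigl(1-\frac{D_j}{ip_j}\Bigr)\ell_0
\]
is a scaled stdf. By \eqref{eq:inv}, the same product of operators annihilates $f=\ell_0-Rg$, and hence also $f^\eps$. By \eqref{eq:kernel}, every polynomial in $D_1,\ldots,D_k$ maps $f^\eps$ to a smooth function of at most linear growth.

On such functions, $1-D_j/a$ is injective when $a>1$, because its kernel consists of functions proportional to $s_j^a$ in the $j$th variable. Removing the factors one at a time gives $f^\eps=0$. Letting $\eps\to0$ yields $\ell_0=Rg$, which is (c).

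Assume (c), so that $\ell_0=Rg$, and write $\ell_j=M_j^{[p_j]}$. Let $r_j\le m_j$. By \eqref{eq:inv}, the operator $\prod_jb_{r_j}(D_j/p_j)$ cancels those factors $R_{j,ip_j}$ of $R$ for which $i<r_j$. What remains of $Rg$ is a scaled stdf. Every element of $\Q(M_j)$ is a convex combination of $b_1,\ldots,b_{m_j}$, so the criterion of Theorem~\ref{thm:main} is met. This proves (a).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pairs}]
For a bivariate block, the convex hull of $\Q(\ell_j)$ is the segment from $1$ to $1-z/p_j$. The same is true for $\|\cdot\|_{p_j}$, which has the same index. By Theorem~\ref{thm:main}, the validity of $L$ is therefore equivalent to condition (b) of Theorem~\ref{thm:outer}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:all}]
The product of $Y_j^{-p_j}$ and an independent $\mathrm{Gamma}(m_j,1)$ variable is standard exponential. So $Z_j$ is distributed as $\hat Y_j$ times an independent positive variable with mean one. Absorbing this factor into $V_j$ gives \eqref{eq:rep} for all $m_1,\ldots,m_k$.

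Conversely, take $m_1=\cdots=m_k=m$ and write $\ell_0(s)=\E g_m(s\hat Y^{(m)})$, where $g_m$ is a stdf. As $m\to\infty$, the variable $m^{-1/p_j}Y_j^{(m)}$ converges in law to $E^{-1/p_j}$. Its mean is
\[
 m^{-1/p_j}\,\frac{\Gamma(1-1/p_j)\Gamma(m)}{\Gamma(m-1/p_j)}\ \longrightarrow\ \Gamma(1-1/p_j).
\]
We can therefore couple the variables so that $\hat Y_j^{(m)}\to Z_j$ in $L^1$. Along a subsequence, $g_m$ converges to a stdf $g$. By \eqref{eq:lip} and dominated convergence, $\ell_0(s)=\E g(sZ)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tree}]
Let $L_v$ be the composition over the subtree rooted at $v$. We show, from the leaves upwards, that $L_v^{[1/p_v]}$ is a stdf. We have
\[
 L_v^{[1/p_v]}=M_v\bigl((L_w^{[1/p_v]})_w\bigr).
\]
For an internal child $w$, the function $L_w^{[1/p_v]}=(L_w^{[1/p_w]})^{[p_w/p_v]}$ is a stdf of index at least $p_w/p_v$, by the induction hypothesis. As in the previous proof, $M_v$ has the form \eqref{eq:rep} with these exponents, the leaves being blocks of size one. Theorem~\ref{thm:outer} completes the induction. Since $p_v\ge1$, each $L_v$ is a stdf as well.
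\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bound}]
Keep the given pair and one coordinate of block $2$. Corollary~\ref{cor:pairs} applies to this trivariate margin, with $\Pr(Y_1>y)=y^{-p}$ for $y\ge1$ and $\hat Y_1=cY_1$. By Jensen's inequality conditionally on $Y_1$,
\[
 \ell_0(s,t,0,\ldots,0)=\E\max(csV_1Y_1,\,tV_2)\ge\E\max(csY_1,\,t).
\]
The last expectation is the right-hand side of \eqref{eq:bound}. It is of the form \eqref{eq:rep} with $V=(1,1)$.
\end{proof}

\subsection*{Proofs for Section~\ref{sec:HR}}

We use the four functions theorem in the form of \citet{karlin1980}. Let $\sigma$ be a finite product of $\sigma$-finite measures on $\R$, and let $f_1,\ldots,f_4\ge0$ satisfy $f_1(u)f_2(v)\le f_3(u\vee v)f_4(u\wedge v)$ for all $u$ and $v$. Then $\int f_1\,\dd\sigma\int f_2\,\dd\sigma\le\int f_3\,\dd\sigma\int f_4\,\dd\sigma$.

\begin{proof}[Proof of Theorem~\ref{thm:HR}]
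(i) For $z\in\R^m$ and nonempty $C\subset[m]$, put $x=e^{-z}$ and
\[
 I_C(z)=\int_{u<z_{C^c}}h(z_C,u)\,\dd u=|\partial_C\ell(x)|\prod_{i\in C}x_i .
\]
These functions are finite, positive and continuous. By \eqref{eq:smooth}, condition (c) of Theorem~\ref{thm:inner} holds if and only if there is a constant $A$ such that
\begin{equation}\label{eq:A}
 I_C(z)\,I_{C'}(z)\le A\,\ell(e^{-z})\,I_{C\cup C'}(z)
\end{equation}
for all $z$ and all disjoint nonempty $C$ and $C'$. Indeed, \eqref{eq:A} is needed to bound $\pi_{B,2}/\pi_{B,1}$ for $B=C\cup C'$. Conversely, iterating it bounds every ratio $\pi_{B,r}/\pi_{B,1}$.

Suppose first that $K_{ij}>0$ for some $i\ne j$. Take $z=T(e_i+e_j)$, $C=\{j\}$ and $C'=[m]\setminus\{j\}$, and let $T\to\infty$. Restricting the integration variables to $[-1,0]$ and using \eqref{eq:h}, we get
\[
 \log I_C(z)\ge-\tfrac12T^2K_{jj}-O(T),\qquad \log I_{C'}(z)\ge-\tfrac12T^2K_{ii}-O(T).
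\]
On the other hand, $\ell(e^{-z})\le m$ and
\[
 \log I_{[m]}(z)=\log h(z)=-\tfrac12T^2(K_{ii}+K_{jj})-T^2K_{ij}+O(T).
\]
So \eqref{eq:A} fails.

Suppose now that $K_{ij}\le0$ for all $i\ne j$. Then $h(u)h(v)\le h(u\vee v)h(u\wedge v)$. Fix $z$ and put $c=\min_iz_i$. Let $I_C'$ be the integral $I_C$ restricted to $u\ge(c-1)\one$. Apply the four functions theorem on $\R^{C^c}$, with Lebesgue measure, to
\begin{align*}
 f_1(u)&=h(z_C,u)\,1\{u<z_{C^c}\}, &
 f_2(u)&=h(c\one_C,u)\,1\{(c-1)\one\le u<c\one\},\\
 f_3(u)&=h(z_C,u)\,1\{(c-1)\one\le u<z_{C^c}\}, &
 f_4(u)&=h(c\one_C,u)\,1\{u<c\one\}.
\end{align*}
This gives
\begin{equation}\label{eq:delta}
 \frac{I_C'(z)}{I_C(z)}\ \ge\ \frac{I_C'(c\one)}{I_C(c\one)}=:\delta_C>0.
\end{equation}
Since $h(u+t\one)=e^{-t}h(u)$, the number $\delta_C$ does not depend on $z$.

Next apply the theorem on $\R^m$, with $\sigma$ the product of the measures $\dd u_i+\delta_{z_i}(\dd u_i)$. For $S\subset[m]$, let $\mathcal A_S$ be the set of all $u\ge(c-1)\one$ with $u_S=z_S$ and $u_{S^c}<z_{S^c}$. Since $C$ and $C'$ are disjoint, $u\in\mathcal A_C$ and $v\in\mathcal A_{C'}$ imply $u\vee v\in\mathcal A_{C\cup C'}$ and $u\wedge v\in\mathcal A_\varnothing$. Taking the restrictions of $h$ to these four sets, we obtain
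\[
 I_C'(z)\,I_{C'}'(z)\le I_{C\cup C'}(z)\int_{u_1\ge c-1}h(u)\,\dd u=e^{1-c}\,I_{C\cup C'}(z).
\]
Finally, $e^{-c}=\max_ix_i\le\ell(x)$. Together with \eqref{eq:delta}, this proves \eqref{eq:A} with $A=e/\min_C\delta_C^2$.

(ii) Comonotone inner components have $\Q(\ell_j)=\{1\}$, so they are always admissible.

Suppose that $L$ is a stdf and that $\ell_1$, say, is not comonotone. Then some bivariate margin of $\ell_1$ is not comonotone, and so has a finite index $p$. The margin $\ell_0(s,t,0,\ldots,0)$ is not equal to $s+t$. Theorem~\ref{thm:inner}, applied to the corresponding trivariate margin of $L$, gives $p>1$. By Proposition~\ref{prop:bound}, $\ell_0(s,1,0,\ldots,0)-1$ is then at least a positive multiple of $s^p$ for small $s$.

However, this difference equals $\E(s\xi-1)_+$ for a lognormal variable $\xi$. It is therefore at most $s^{p+1}\E\xi^{p+1}$, which is a contradiction.
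\end{proof}

\end{document}
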